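\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{sigmodel}[theorem]{Signal Model}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\renewcommand\thetheorem{\arabic{section}.\arabic{theorem}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pE}{\tilde{\mathbf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\basis}{\operatorname{basis}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\eps}{\epsilon}

\title{Exact Recursive Robust PCA up to the Identifiability Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
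In recursive robust PCA, vectors $M_t=L_t+S_t$ arrive one at a time. The outlier $S_t$ is sparse, and $L_t$ lies in a dense subspace of dimension at most $r$ that changes at unknown times. The best existing guarantees need an initial subspace estimate, slow subspace change and a lower bound on the outlier magnitudes. We give a polynomial-time algorithm that needs none of these, has no dependence on the condition number, and recovers each subspace exactly. The guarantee is deterministic. It requires a spatial and a temporal denseness parameter to sum to less than $1/2$, and we show that no algorithm can replace $1/2$ by a larger number. For bounded random coefficients, the fraction of outliers per row can approach $1/2$, with delay $O(r\log n)$. For sub-Gaussian coefficients, the delay is $O(r)$ plus a logarithmic term. For generic subspaces of $\R^n$ of dimension up to order $\sqrt{n/\log n}$, the latter holds even if an adversary corrupts a constant fraction of every frame and of every row. Earlier correctness results for non-random supports allow only a fraction $O(1/r)$ of each frame.
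\end{abstract}

\section{Introduction}

Principal components analysis (PCA) fits a low-dimensional subspace to data, and a few grossly corrupted entries are enough to ruin the fit. Robust PCA models these corruptions as sparse vectors and tries to remove them. In the recursive version of the problem, also called robust subspace tracking, the data arrive sequentially and the subspace changes from time to time.

Video surveillance is the standard example. Each frame $M_t$ is the sum of a background $L_t$, which lies in a low-dimensional subspace, and a sparse foreground $S_t$. One wants to separate the two on-the-fly and to re-learn the background soon after it changes. The hard cases are a faint foreground, a large or slowly moving foreground, and an abrupt change of background. This paper gives a guarantee that covers all of them.

\subsection{Related Work}

Let $n$ be the length of a frame, $r$ the subspace dimension and $\mu$ the incoherence parameter. In the batch setting, Principal Component Pursuit tolerates a constant fraction of outliers if their support is uniformly random \cite{rpca}. Arbitrary supports are treated in \cite{cspw,hkz,altproj,gd,rmc}. The best of these results allow a fraction of order $1/(\mu r)$ in each row and each column.

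Qiu, Vaswani, Lois and Hogben \cite{qvlh} analyzed Recursive Projected Compressive Sensing (ReProCS). Their main result, \cite[Theorem 4.2]{qvlh}, applies to a subspace that gains new directions at known times. It needs an accurate initial estimate, outliers that dominate the new directions, and a denseness assumption on the algorithm's own estimates. The last of these was replaced by a model of support change in \cite{lv,zlgv}, and by a bound on the fraction of outliers per row in \cite{sreprocs}.

The strongest guarantee we know of is that of Narayanamurthy and Vaswani for the NORST algorithm \cite{norst,norst2}. Let $f$ be the condition number of the coefficient covariance and $\lambda^+$ its largest eigenvalue. Let $\Delta$ be the sine of the largest angle between consecutive subspaces. Then \cite[Theorem 2.1]{norst} reaches accuracy $\eps$ with delay $O(f^2r\log n\log(1/\eps))$. It allows outlier fractions $O(1/(\mu r))$ per frame and $O(1/f^2)$ per row. It needs an initial estimate, $\Delta\le0.8$, and outlier magnitudes of order at least $\sqrt{r\lambda^+}(\Delta+2\eps)$, apart from outliers small enough to be treated as noise.

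\subsection{Our Contributions}

Theorem \ref{thm1} removes the assumptions on initialization, on the size of the change and on the outlier magnitudes, and it gives exact recovery. Its hypotheses involve only the data. Table \ref{tab} compares its consequences for random coefficients with NORST. Case (a) uses weaker hypotheses than the noise-free NORST guarantee. To our knowledge, cases (b) and (c) are the first polynomial-time guarantees, batch or recursive, in which the rank grows with $n$ while an adversary corrupts a constant fraction of every row and every column.

\begin{table}[h]
\caption{Guarantees without noise. The number of frames and the inverse failure probability are polynomial in $n$, and the normalized coefficients satisfy the conditions of Corollary \ref{cor1} with $\gamma=O(r)$ and $K=O(1)$.}
\label{tab}
\centering
\begin{tabular}{|l|l|l|l|l|l|}
\hline
 & Subspaces & Fraction per frame & Fraction per row & Delay & Error\\ \hline
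NORST \cite{norst} & incoherent & $O(1/(\mu r))$ & $O(1/f^2)$ & $O(f^2r\log n\log(1/\eps))$ & $\eps$\\
Corollary \ref{cor1}(a) & incoherent & $\theta/(\mu r)$ & any constant below $1/2-\theta$ & $O(r\log n)$ & $0$\\
Corollary \ref{cor1}(b) & generic, $r\lesssim\sqrt{n/\log n}$ & $1/100$ & constant & $O(r+\log n)$ & $0$\\
Corollary \ref{cor1}(c) & generic, $r\lesssim n$ & constant & constant & $O(r^2\log n)$ & $0$\\ \hline
\end{tabular}
\end{table}

We prove two further results. For the subspace change model of \cite[Theorem 4.2]{qvlh}, the delay depends only on the newly added directions and not on $r$ (Theorem \ref{thm2}). For the batch problem with arbitrary supports, we find the sharp threshold for recovery under incoherence (Theorem \ref{thm3}). The price of these results is computation: the algorithm solves one large semidefinite program (SDP) per subspace change.

Several ingredients are borrowed. The projected compressive sensing step is that of \cite{ct,qvlh}, and the alternation of detection and update follows \cite{zlgv,norst}. Splitting a low-rank perturbation into a column-space part and a row-space part is standard \cite{cspw,hkz}. Turning a uniqueness proof into a sum-of-squares relaxation, with Boolean variables that mark the outliers, is the method of \cite{hl,kss,kkm}. Certificates of denseness are studied in \cite{bbhksz,dhpt}, and our fourth-moment certificate is a variant of the one in \cite{bbhksz}. What is new is the program of Sec.~\ref{sec:sdp}, its analysis, and its use for tracking. The program needs a certificate for only one of the two singular subspaces. Its analysis uses no eigenvector perturbation bound, which is why neither singular values nor outlier magnitudes appear in the results.

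\subsection{Paper Organization}

Sec.~\ref{sec:bg} gives the background and Sec.~\ref{sec:model} the model. Sec.~\ref{sec:main} states the main theorem and the algorithm, and Secs.~\ref{sec:defs} and \ref{sec:proof1} prove the theorem. Secs.~\ref{sec:grow} and \ref{sec:proof2} treat growing subspaces. Sec.~\ref{sec:verify} verifies the assumptions for random data and proves sharpness. Sec.~\ref{sec:conc} concludes.

\section{Notation and Background}\label{sec:bg}

\subsection{Notation}

We write $B'$ for the transpose, $B^\dag$ for the pseudo-inverse, and $\|\cdot\|$ for the Euclidean or spectral norm. The Frobenius norm is $\|B\|_F$, and $\|B\|_\Omega^2:=\sum_{(i,t)\in\Omega}B_{it}^2$. The relation $\preceq$ is the positive semidefinite (p.s.d.) order. A \emph{basis matrix} has orthonormal columns. We write $\basis(B)$ for a basis matrix of the column space $\Span(B)$, and $\Pi_B$ for the orthogonal projector onto it. The empty matrix $[.]$ spans $\{0\}$. For an interval $\I$ of integers, $M_\I$ is the matrix with columns $M_t$, $t\in\I$, and similarly for other sequences.

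The denseness coefficient of \cite{qvlh}, denoted $\kappa_s(B)$, is the least $\kappa\ge0$ such that $\|h_T\|\le\kappa\|h\|$ for all $h\in\Span(B)$ and all index sets $T$ with $|T|\le s$. We let $\nu(B)$ be the largest squared row norm of $\basis(B)$. Thus $\mu$-incoherence means $\nu(B)\le\mu r/n$.

If $\mathcal N$ is a seminorm, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{split}
\mathcal N(g)^2\le\theta D_1,\quad \mathcal N(h)^2\le\beta D_2
\quad\Longrightarrow\quad \mathcal N(g\pm h)^2\le(\theta+\beta)(D_1+D_2).
\end{equation}

\subsection{Compressive sensing result}

The following form of $\ell_1$ decoding \cite{ct} is proved in Appendix \ref{app:cs}.

\begin{lem}\label{cslem}
Let $\kappa_s(P)^2<1/2$. Then $\Span(P)$ contains no nonzero $2s$-sparse vector. If $M=L+S$ with $L\in\Span(P)$ and $S$ an $s$-sparse vector, then $S$ is the unique minimizer of $\|x\|_1$ subject to $(I-\Pi_P)x=(I-\Pi_P)M$.
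\end{lem}

\subsection{Sum-of-squares inequalities}

We consider polynomials in $(u,x)\in\R^N\times\R^d$ that have degree at most two in $u$ and are quadratic forms in $x$. The vector $u$ stands for the indicator of a set of size at most $s$.

\begin{definition}\label{sosdef}
We write $p_1\le_s p_2$ if
\[
p_2-p_1=\sum_k f_k^2+\Big(s-\sum_iu_i\Big)q_0(x)+\sum_i(u_i^2-u_i)\,q_i(x),
\]
where each $f_k$ is affine in $u$ and linear in $x$, the $q_i$ are quadratic forms, and $q_0$ is p.s.d. An \emph{$s$-pseudo-expectation} is a linear functional $\pE$ on these polynomials such that $\pE[p]\ge0$ whenever $0\le_s p$.
\end{definition}

The relation $p_1\le_s p_2$ is a semidefinite constraint of polynomial size on the coefficients, since $\sum_kf_k^2$ is described by a p.s.d. matrix indexed by the monomials $x_a$ and $u_ix_a$. Being an $s$-pseudo-expectation is also such a constraint. It says that the matrix of $\pE$-moments of these monomials is p.s.d., that $\pE[(s-\sum_iu_i)xx']\succeq0$, and that $\pE[(u_i^2-u_i)xx']=0$ for all $i$.

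\begin{fact}\label{sosfact}
The relation $\le_s$ is transitive. It is preserved by sums, by nonnegative multiples and by linear substitutions for $x$. Moreover:
\begin{enumerate}
\item If $p_1\le_s p_2$, then $p_1(u,x)\le p_2(u,x)$ for every $x$ and every $u\in\{0,1\}^N$ with at most $s$ ones.
\item If $q(x)$ is p.s.d., then $0\le_s u_iq\le_s q$.
\end{enumerate}
\end{fact}

Only the last item needs an argument. It follows from $u_ig^2=(u_ig)^2-(u_i^2-u_i)g^2$ and $(1-u_i)g^2=((1-u_i)g)^2-(u_i^2-u_i)g^2$ for linear forms $g(x)$. In particular, $\pE[u_ig^2]$ and $\pE[(1-u_i)g^2]$ are p.s.d. quadratic functions of $g$.

\subsection{Tail bounds for random matrices}

\begin{theorem}[Matrix Bernstein {\cite[Theorem 1.4]{tropp}}]\label{bern}
Let $Z_t$ be independent, zero mean, symmetric $d\times d$ matrices with $\lambda_{\max}(Z_t)\le R$ and $\|\sum_t\E Z_t^2\|\le\sigma^2$. For $\tau>0$,
\[
\mathbf P\Big(\lambda_{\max}\Big(\sum_tZ_t\Big)\ge\tau\Big)\le d\exp\Big(\frac{-\tau^2}{2\sigma^2+2R\tau/3}\Big).
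\]
\end{theorem}

A random vector $w$ is \emph{$K$-sub-Gaussian} if $\E\exp((z'w)^2/K^2)\le2$ for all unit vectors $z$.

\begin{theorem}[{\cite[Theorem 4.6.1]{versh}}]\label{subg}
Let $B\in\R^{N\times d}$ have independent, zero mean, $K$-sub-Gaussian rows with identity covariance. For $\tau\ge0$, with probability at least $1-2e^{-\tau^2}$, all unit vectors $z$ satisfy $\big|\|Bz\|-\sqrt N\big|\le C_0K^2(\sqrt d+\tau)$. Here $C_0$ is an absolute constant.
\end{theorem}

\section{Problem Definition and Model Assumptions}\label{sec:model}

\subsection{Problem Definition}

\begin{sigmodel}\label{model1}
For $t=1,\dots,t_{\max}$ we observe $M_t=L_t+S_t\in\R^n$.
\begin{enumerate}
\item There are times $1=t_0<t_1<\dots<t_{J+1}=t_{\max}+1$ and $n\times r_j$ basis matrices $P_j$ such that $L_t=P_ja_t$ for $t_j\le t<t_{j+1}$. Consecutive subspaces are distinct and otherwise unrelated. Let $r:=\max_jr_j$.
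\item The support $T_t$ of $S_t$ has at most $s$ elements, where $s\ge1$. The nonzero values of $S_t$ are arbitrary.
\end{enumerate}
\end{sigmodel}

The goal is to recover $S_t$, $L_t$ and $\Span(P_j)$ with a short delay. The algorithm is not given $J$, $t_j$, $r_j$ or any estimate of $P_0$.

Fix an integer $\alpha$. A \emph{window} is an interval of $\alpha$ consecutive times. It is \emph{pure} if it lies inside some $[t_j,t_{j+1}-1]$. Let $m\in[1,\alpha]$ be an integer such that, in any pure window, no index belongs to more than $m$ of the supports. Then $b:=m/\alpha$ bounds the fraction of outliers per row.

\subsection{Certified denseness}

\begin{definition}
A matrix $B$ is \emph{$(s,\theta)$-certified} if $\sum_iu_i(Bx)_i^2\le_s\theta\|Bx\|^2$.
\end{definition}

By Fact \ref{sosfact}, this property depends only on $\Span(B)$, and it implies $\kappa_s(B)^2\le\theta$. The algorithm never needs to be given the certificate. The next lemma, proved in Appendix \ref{app:cert}, gives two sufficient conditions.

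\begin{lem}\label{certlem}
\begin{enumerate}
\item Every matrix $B$ is $(s,s\nu(B))$-certified.
\item Let $B\in\R^{N\times d}$ have independent rows $w_i'$ with $\E w_iw_i'=I$. Suppose that, for some $K\ge1$, $\operatorname{Var}(w_i'Hw_i)\le K\|H\|_F^2$ for all symmetric $H$. Let $\gamma\ge d$ and $N\ge10K\gamma^2\log(2d^2/\delta)$. Then, with probability at least $1-\delta-\mathbf P(\max_i\|w_i\|^2>\gamma)$, $B$ has rank $d$ and, for every $s\ge1$, is $(s,\theta)$-certified with
\[
\theta=2s/N+2\sqrt{2Ks/N}.
\]
\end{enumerate}
\end{lem}

\begin{remark}\label{generic}
If $w$ has independent entries with zero mean and unit variance, then
\[
\operatorname{Var}(w'Hw)=\sum_kH_{kk}^2(\E w_k^4-1)+2\sum_{k\ne l}H_{kl}^2 .
\]
So the variance condition holds if $K\ge2$ and the fourth moments are at most $K+1$. For Gaussian rows in $\R^r$, $\E e^{\|w\|^2/3}=3^{r/2}$ gives $\mathbf P(\|w\|^2>2r+33\log n)\le n^{-11}$. Now take $N=n$, $K=2$, $\gamma=2r+33\log n$ and $\delta=n^{-10}$. For large $n$, a uniformly random subspace of $\R^n$ of dimension $r\le\frac1{50}\sqrt{n/\log n}$ is then $(\lfloor n/100\rfloor,0.42)$-certified with probability at least $1-2n^{-10}$.
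\end{remark}

\subsection{Support change and the two window conditions}

\begin{definition}\label{conds}
Let $\theta,\beta>0$. Let $\I\subseteq[t_j,t_{j+1}-1]$ be a window and let $A:=[a_t:t\in\I]$.
\begin{itemize}
\item \emph{Condition (I)} holds on $\I$ if $A$ has full row rank, $P_j$ is $(s,\theta)$-certified, and
\[
\sum_{t\in\I:\ i\in T_t}a_ta_t'\preceq\beta\sum_{t\in\I}a_ta_t'\qquad\text{for }i=1,\dots,n.
\]
\item \emph{Condition (II)} holds on $\I$ if $A$ has full row rank, $A'$ is $(m,\theta)$-certified, and $\kappa_s(P_j)^2\le\beta$.
\end{itemize}
\end{definition}

Condition (I) asks for a certificate in space. In time, it asks only that the frames in which a given pixel is corrupted carry at most a fraction $\beta$ of the energy in each direction. Condition (II) asks for a certificate in time, and for only ordinary denseness in space. Neither changes if the $a_t$ are multiplied by a common invertible matrix.

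\section{ReProCS with a Semidefinite Update and its Performance Guarantees}\label{sec:main}

We state the result first, then describe the subspace update and the algorithm, and end with a discussion.

\subsection{Performance Guarantees}

\begin{theorem}\label{thm1}
Consider Algorithm \ref{alg} under Signal Model \ref{model1}. Assume that
\begin{itemize}
\item $\theta+\beta<1/2$;
\item condition (I) holds on every pure window, or condition (II) does, and the algorithm is run for that condition;
\item $t_{j+1}-t_j\ge2\alpha$ for $j=0,\dots,J$.
\end{itemize}
Set $\hat t_0:=1$. Then the following hold.
\begin{enumerate}
\item The algorithm raises exactly $J$ alarms. They occur at times $\hat t_j\in[t_j,t_j+\alpha-1]$, $j=1,\dots,J$.
\item The estimate $\hat P_{(t)}$ is updated only at the times $\hat t_j+\alpha-1$, when its span becomes exactly $\Span(P_j)$. So the subspace error is zero on $[t_j+2\alpha-2,\,t_{j+1}-1]$.
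\item For $t\in[\hat t_j,t_{j+1}-1]$, we have $\hat S_t=S_t$ and $\hat L_t=L_t$ from time $\max(t,\hat t_j+\alpha-1)$ on.
\item If $j\ge1$ and $\kappa_{2s}([P_{j-1}\ P_j])<1$, then the remaining frames $t\in[t_j,\hat t_j-1]$ are also recovered exactly, as they arrive.
\end{enumerate}
\end{theorem}

The proof is in Sec.~\ref{sec:proof1}. The following corollary is proved in Sec.~\ref{sec:verify}.

\begin{corollary}\label{cor1}
Let the $a_t$ be independent, with zero mean and nonsingular covariance $\Lambda_j$ on $[t_j,t_{j+1}-1]$. Put $w_t:=\Lambda_j^{-1/2}a_t$. Let $0<\delta<1$, let $t_{j+1}-t_j\ge2\alpha$ for all $j$, and assume one of the following.
\begin{itemize}
\item[(a)] The $P_j$ are $\mu$-incoherent, $\|w_t\|^2\le\gamma$, the supports are independent of the coefficients, and for some $\eta>0$,
\[
\frac{s\mu r}{n}+b+\eta<\frac12,\qquad \alpha\ge\frac{9\gamma}{\eta^2}\log\frac{2n^2t_{\max}}{\delta}.
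\]
\item[(b)] The $P_j$ are $(s,\theta)$-certified with $\theta<1/2$, the $w_t$ are $K$-sub-Gaussian, $b\le b_0$, and $\alpha\ge C(r+\log(t_{\max}/\delta))$. Here $b_0>0$ and $C$ depend only on $K$ and $\theta$.
\item[(c)] $\kappa_s(P_j)\le0.3$, $\|w_t\|^2\le\gamma$, and $w_t$ has independent entries with fourth moments at most $K+1$, where $K\ge2$. Also $b\le1/(64K)$ and $\alpha\ge10K\gamma^2\log(2r^2t_{\max}/\delta)$.
\end{itemize}
Then, with the parameters given in Sec.~\ref{sec:verify}, the conclusions of Theorem \ref{thm1} hold with probability at least $1-\delta$. In all cases the outlier values may depend on the whole sequence $(L_t)$. In (b) and (c) the supports may depend on it too.
\end{corollary}

\subsection{The semidefinite subspace update}\label{sec:sdp}

The input is an $n\times\alpha$ matrix $Y$ and parameters $(s,\theta,\beta)$. In this subsection $n$ and $\alpha$ stand for any two sizes. Informally, we look for a clean matrix $X$, the projector $Q$ onto its column space, and an outlier indicator $u$ for each column. The program has two groups of variables.

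The first group consists of the first and second moments of a random matrix $F=[X\ Q]$, with $X\in\R^{n\times\alpha}$ and $Q\in\R^{n\times n}$. These form a p.s.d. matrix indexed by the constant $1$ and the entries of $F$, with first diagonal entry $1$. Every such matrix is the moment matrix of a Gaussian $F$, so we may use ordinary expectations $\E$.

The second group consists of $s$-pseudo-expectations $\pE_1,\dots,\pE_\alpha$ on polynomials in $u\in\R^n$ and $(x_0,x)\in\R\times\R^n$. The scalar $x_0$ stands for the constant $1$.

The program is
\[
\text{minimize}\quad\sum_{t,i}\pE_t\big[(1-u_i)(x_i-Y_{it}x_0)^2\big]
\]
subject to
\begin{align}
&\E[F'(I-Q)]=0,\tag{C1}\label{c1}\\
&\textstyle\sum_iu_i\,\E[(Fz)_i^2]\le_s\theta\,\E\|Fz\|^2&&\text{as polynomials in }(u,z),\tag{C2}\label{c2}\\
&\pE_t[x_0^2]=1,\quad\pE_t[x_0x_i]=\E X_{it},\quad\pE_t[x_i^2]=\E X_{it}^2&&\text{for all }i,t,\tag{C3}\label{c3}\\
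&\textstyle\sum_t\pE_t[u_ixx']\preceq\beta\sum_t\pE_t[xx']&&\text{for all }i.\tag{C4}\label{c4}
\end{align}
This is an SDP of size polynomial in $n$ and $\alpha$. Its output, $\mathrm{SDP}(Y;s,\theta,\beta)$, is $\E X$ at a minimizer. Define
\[
\mathrm{Decode}(Y):=
\begin{cases}
\mathrm{SDP}(Y;s,\theta,\beta)&\text{for condition (I)},\\
\mathrm{SDP}(Y';m,\theta,\beta)'&\text{for condition (II)}.
\end{cases}
\]
As in \cite{rpca,qvlh}, we regard convex programs as solved exactly. Polynomial time refers to solving linear and semidefinite programs of polynomial size.

\subsection{The algorithm}

Between changes, Algorithm \ref{alg} uses only projected compressive sensing (CS). It checks its recent output with the following test. When the test fails, it collects $\alpha$ frames and re-learns the subspace.

\begin{definition}\label{test}
The estimates on a window $\I$ \emph{pass the test for $\hat P$} if
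\begin{enumerate}
\item $\rank(\hat L_\I)=\rank(\hat P)$;
\item each $\hat S_t$, $t\in\I$, is $s$-sparse;
\item for condition (I), $\sum_{t\in\I:\,(\hat S_t)_i\ne0}\hat L_t\hat L_t'\preceq\beta\hat L_\I\hat L_\I'$ for every $i$; for condition (II), each row of $\hat S_\I$ is $m$-sparse.
\end{enumerate}
\end{definition}

\begin{algorithm}[h]
\caption{ReProCS with a semidefinite update}\label{alg}
\emph{Parameters:} $\alpha,s,\theta,\beta$, and $m$ for condition (II).\\
\emph{Initialization:} $\hat P_{(0)}\leftarrow[.]$ and $\hat t\leftarrow1$. For $t=1,2,\dots$ do the following.
\begin{enumerate}
\item \emph{Projected CS.} Let $\Phi:=I-\hat P_{(t-1)}\hat P_{(t-1)}'$. Let $\hat S_t$ minimize $\|x\|_1$ subject to $\Phi x=\Phi M_t$, and set $\hat L_t\leftarrow M_t-\hat S_t$.
\item \emph{Detection.} If $t\ge\hat t+\alpha$ and the estimates on $[t-\alpha+1,t]$ fail the test for $\hat P_{(t-1)}$, raise an alarm and set $\hat t\leftarrow t$.
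\item \emph{Update.} If $t=\hat t+\alpha-1$, let $\I:=[\hat t,t]$ and set
\[
\hat L_\I\leftarrow\mathrm{Decode}(M_\I),\qquad\hat S_\I\leftarrow M_\I-\hat L_\I,\qquad\hat P_{(t)}\leftarrow\basis(\hat L_\I).
\]
Otherwise set $\hat P_{(t)}\leftarrow\hat P_{(t-1)}$.
\end{enumerate}
\end{algorithm}

\subsection{Discussion}

\emph{Comparison with NORST.} The entrywise bound on the coefficients in \cite[Theorem 2.1]{norst} gives $\gamma=O(r)$. With $\delta=t_{\max}n^{-10}$ and fixed $\eta$, Corollary \ref{cor1}(a) then needs $\alpha=O(r\log n)$, whatever the value of $f$. Cases (b) and (c) make stronger assumptions on the coefficients and in return allow $s$ proportional to $n$. For (b) this is Remark \ref{generic}. For (c), Theorem \ref{subg} and a union bound over supports show that a uniformly random subspace has $\kappa_s\le0.3$ with high probability when $r/n$ and $s/n$ are small constants.

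\emph{Optimality.} The condition $\theta+\beta<1/2$ is sharp (Sec.~\ref{sec:sharp}). The limit $1/2$ on $b$ in case (a) is sharp as well. To see this, let $p$ be the constant unit vector and let $\tilde p$ be $p$ with its first entry negated. Let $M_t$ equal $a_tp$ at odd times and $a_t\tilde p$ at even times. For even $\alpha$, either subspace explains the data with $s=1$ and $b=1/2$. Finally, fewer than $r$ frames cannot span an $r$-dimensional subspace. So the delay in case (b) is optimal up to a constant when $r\ge\log(t_{\max}/\delta)$.

\emph{Frames just after a change.} The hypothesis of conclusion 4 holds for the subspace change models of \cite{qvlh} under the denseness assumed there. If it fails, some vector can be written as $L+S=\tilde L+\tilde S$ with $L\in\Span(P_{j-1})$, $\tilde L\in\Span(P_j)$ and $s$-sparse $S\ne\tilde S$. Such a frame at the boundary could belong to either segment.

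\emph{Noise.} Like the result of \cite{qvlh}, Theorem \ref{thm1} assumes that there is no dense noise. The update itself is stable. If $M_t=L_t+S_t+W_t$ with arbitrary $W_t$, Lemma \ref{winlem} bounds the error of decoding a pure window by $2\|W_\I\|_F/\sqrt{1-2\theta-2\beta}$. One can therefore track in noise by decoding the last $\alpha$ frames at every time. We do not analyze change detection in noise, whereas \cite{norst} does so for small random noise.

\emph{Cost.} Each frame needs one $\ell_1$ minimization and one test, and the SDP is solved $J+1$ times in all. The SDP needs far more time and memory than the singular value decompositions used by NORST. Our improvement is in the assumptions, the delay and the accuracy.

\section{Definitions needed for proving Theorem \ref{thm1}}\label{sec:defs}

\begin{definition}
A pair $(L,S)$ of matrices of the same size, with columns $L_t$ and $S_t$, is \emph{$(s,\theta,\beta)$-admissible} if each $S_t$ is $s$-sparse, $L$ is $(s,\theta)$-certified, and
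\begin{equation}\label{rowcond}
\sum_{t:\,S_{it}\ne0}L_tL_t'\preceq\beta LL'\qquad\text{for every row index }i.
\end{equation}
\end{definition}

\begin{remark}\label{admrem}
Let $\I\subseteq[t_j,t_{j+1}-1]$ be a window, so that $L_\I=P_jA$. Under either condition, $\Span(L_\I)=\Span(P_j)$ and $\kappa_s(P_j)^2\le\max(\theta,\beta)$. Under (I), the pair $(L_\I,S_\I)$ is $(s,\theta,\beta)$-admissible. Under (II), the pair $(L_\I',S_\I')$ is $(m,\theta,\beta)$-admissible. Indeed, $\Span(L_\I')=\Span(A')$, and \eqref{rowcond} for the transposed pair says that $\|h_{T_t}\|^2\le\beta\|h\|^2$ for all $h\in\Span(L_\I)$ and $t\in\I$.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}

\subsection{Two Main Lemmas and Proof of Theorem \ref{thm1}}

The first lemma says that one update is enough. The second says that a change cannot go unnoticed for $\alpha$ frames.

\begin{lem}[Window recovery]\label{winlem}
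Let $Y=L+S+W$, where $(L,S)$ is $(s,\theta,\beta)$-admissible and $\theta+\beta<1/2$. The program of Sec.~\ref{sec:sdp} has a feasible point of value at most $\|W\|_F^2$. Every feasible point has value $v\ge0$ and satisfies
\[
\|\E X-L\|_F\le\frac{\sqrt v+\|W\|_F}{\sqrt{1-2\theta-2\beta}}.
\]
In particular, if $W=0$, the minimum is attained and every minimizer has $\E X=L$.
\end{lem}

\begin{lem}[Detection]\label{detlem}
Assume the hypotheses of Theorem \ref{thm1}. Let $j\ge1$ and $\I:=[t_j,t_j+\alpha-1]$. Suppose that $\hat L_t\in\Span(P_{j-1})$ and $\hat S_t=M_t-\hat L_t$ for all $t\in\I$. Then these estimates fail the test for $P_{j-1}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm1}]
We use induction on $j$. Suppose that $\hat t$ has just been set to a value $\hat t_j\in[t_j,t_j+\alpha-1]$, and that the alarms so far were at $\hat t_1,\dots,\hat t_j$. The initialization gives this for $j=0$.

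No test is run before time $\hat t_j+\alpha$, so the next update uses the window $[\hat t_j,\hat t_j+\alpha-1]$. This window is pure because $t_{j+1}-t_j\ge2\alpha$. By Remark \ref{admrem} and Lemma \ref{winlem}, the update recovers all its frames exactly, and the new subspace estimate spans $\Span(P_j)$.

Now consider the times $t\in[\hat t_j+\alpha,t_{j+1}-1]$ in order. By Lemma \ref{cslem}, step 1 is exact. So the last $\alpha$ estimates are the true vectors on a pure window. They pass the test by Remark \ref{admrem}, and no alarm is raised. Any later update therefore involves only times from $t_{j+1}$ on, and these estimates are never overwritten.

Let $j<J$. From time $t_{j+1}$ until the next alarm, the test is run at every time, and step 1 returns $\hat L_t\in\Span(P_j)$. If there is no alarm before time $t_{j+1}+\alpha-1$, then Lemma \ref{detlem} forces one at that time. This completes the induction and proves conclusions 1--3.

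For conclusion 4, let $t\in[t_j,\hat t_j-1]$. The test was passed at time $t$, so $\hat S_t$ is $s$-sparse. Then $L_t-\hat L_t=\hat S_t-S_t$ is a $2s$-sparse vector in $\Span([P_{j-1}\ P_j])$. It is zero because $\kappa_{2s}([P_{j-1}\ P_j])<1$.
\end{proof}

\subsection{Proof of Lemma \ref{winlem}}

We show that the true support carries at most a fraction $\theta+\beta$ of the squared error, and that the same holds for the support $u$ chosen by the program. The objective controls the rest. Let $\Omega$ be the support of $S$ and let $\Pi:=\Pi_L$.

\emph{A feasible point.} Let $F=[L\ \Pi]$ with probability one. Let $\pE_t$ be evaluation at $x_0=1$, $x=L_t$, and $u$ equal to the indicator of the support of $S_t$. This is an $s$-pseudo-expectation by Fact \ref{sosfact}. Constraint \eqref{c1} holds because $(I-\Pi)F=0$, and \eqref{c2} holds because $\Span(F)=\Span(L)$. Constraint \eqref{c3} is immediate, and \eqref{c4} is \eqref{rowcond}. The value is $\|W\|_{\Omega^c}^2\le\|W\|_F^2$.

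Now fix any feasible point. Each term of its value $v$ is nonnegative by Fact \ref{sosfact}. Let $d_t:=x-x_0L_t$, a vector of linear forms with entries $d_{t,i}$. By \eqref{c3},
\begin{equation}\label{match}
\pE_t[d_{t,i}^2]=\E(X-L)_{it}^2,\qquad\text{and so}\qquad D:=\E\|X-L\|_F^2=\sum_t\pE_t\|d_t\|^2 .
\end{equation}

\emph{Step 1: the true support.} Write
\[
X-L=(X-QL)-(I-Q)L,\qquad D_1:=\E\|X-QL\|_F^2,\quad D_2:=\E\|(I-Q)L\|_F^2 .
\]
Column $t$ of $X-QL$ is $Fz_t$, where the fixed vector $z_t$ stacks the $t$-th coordinate vector of $\R^\alpha$ on top of $-L_t$. By \eqref{c1},
\[
\E[(Fz_t)'(I-Q)L_t]=z_t'\,\E[F'(I-Q)]\,L_t=0 .
\]
Hence $D=D_1+D_2$.

Evaluate \eqref{c2} at $z=z_t$ and at the indicator of the support of $S_t$, and sum over $t$. This gives $\E\|X-QL\|_\Omega^2\le\theta D_1$. Next, for every value of $Q$, row $i$ of $(I-Q)L$ has the form $y'L$. By \eqref{rowcond}, $\sum_{t:\,S_{it}\ne0}(y'L_t)^2\le\beta\|L'y\|^2$. Summing over $i$ and taking expectations gives $\E\|(I-Q)L\|_\Omega^2\le\beta D_2$. By \eqref{split},
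\begin{equation}\label{step1}
\E\|X-L\|_\Omega^2\le(\theta+\beta)D .
\end{equation}

\emph{Step 2: the chosen support.} Here we split the error with the true projector in place of $Q$. Since $(I-\Pi)L_t=0$,
\[
d_t=\Pi d_t+(I-\Pi)x,\qquad D_3:=\sum_t\pE_t\|\Pi d_t\|^2,\quad D_4:=\sum_t\pE_t\|(I-\Pi)x\|^2,
\]
and $D=D_3+D_4$. For a family $g=(g_{t,i})$ of linear forms in $(x_0,x)$, put $\mathcal N(g)^2:=\sum_{t,i}\pE_t[u_ig_{t,i}^2]$. By Fact \ref{sosfact}, $\mathcal N$ is a seminorm.

Substituting $L^\dag d_t$ into the certificate for $L$ gives $\sum_iu_i(\Pi d_t)_i^2\le_s\theta\|\Pi d_t\|^2$. Applying $\pE_t$ and summing over $t$, we get
\[
\sum_{t,i}\pE_t[u_i(\Pi d_t)_i^2]\le\theta D_3 .
\]
Let $\phi_i'$ be row $i$ of $I-\Pi$. Multiply the $i$-th inequality in \eqref{c4} by $\phi_i'$ on the left and $\phi_i$ on the right, and sum over $i$. This gives
\[
\sum_{t,i}\pE_t[u_i((I-\Pi)x)_i^2]\le\beta D_4 .
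\]
By \eqref{split},
\begin{equation}\label{step2}
\sum_{t,i}\pE_t[u_id_{t,i}^2]\le(\theta+\beta)D .
\end{equation}

\emph{Step 3: the remaining entries.} For $(i,t)\notin\Omega$ we have $d_{t,i}=(x_i-Y_{it}x_0)+W_{it}x_0$. Also $\pE_t[(1-u_i)x_0^2]\le\pE_t[x_0^2]=1$. The triangle inequality for the seminorm $\big(\sum_{(i,t)\notin\Omega}\pE_t[(1-u_i)g_{t,i}^2]\big)^{1/2}$ therefore gives
\begin{equation}\label{step3}
\sum_{(i,t)\notin\Omega}\pE_t[(1-u_i)d_{t,i}^2]\le(\sqrt v+\|W\|_F)^2 .
\end{equation}

To finish, write
\[
D=\sum_{t,i}\pE_t[u_id_{t,i}^2]+\sum_{(i,t)\in\Omega}\pE_t[(1-u_i)d_{t,i}^2]+\sum_{(i,t)\notin\Omega}\pE_t[(1-u_i)d_{t,i}^2].
\]
By Fact \ref{sosfact} and \eqref{match}, the middle sum is at most $\E\|X-L\|_\Omega^2$. So \eqref{step1}--\eqref{step3} give
\[
D\le2(\theta+\beta)D+(\sqrt v+\|W\|_F)^2 .
\]
The lemma follows because $\|\E X-L\|_F^2\le D$ by Jensen's inequality. \qed

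\subsection{Proof of Lemma \ref{detlem}}

We drop the subscript $\I$. Suppose that the test is passed. Its first item gives $\Span(\hat L)=\Span(P_{j-1})$, whereas $\Span(L)=\Span(P_j)$. These subspaces differ, so showing $\hat L=L$ gives a contradiction.

Consider condition (I). Then $P_{j-1}$ is $(s,\theta)$-certified, so the test shows that $(\hat L,\hat S)$ is $(s,\theta,\beta)$-admissible. So is $(L,S)$, and both pairs sum to $M$. By Lemma \ref{winlem}, $\hat L=\mathrm{SDP}(M;s,\theta,\beta)=L$.

Consider condition (II). Let $Z:=L-\hat L=\hat S-S$ and $\Pi:=\Pi_{P_{j-1}}$. Let $\Omega$ be the support of either $S$ or $\hat S$. It has at most $s$ entries in each column and at most $m$ in each row. Since $\kappa_s(P_{j-1})^2\le\beta$, we have $\|\Pi Z\|_\Omega^2\le\beta\|\Pi Z\|_F^2$. The rows of $(I-\Pi)Z=(I-\Pi)L$ lie in the row space of $A$, and $\kappa_m(A')^2\le\theta$. Hence $\|(I-\Pi)Z\|_\Omega^2\le\theta\|(I-\Pi)Z\|_F^2$. By \eqref{split}, $\|Z\|_\Omega^2\le(\theta+\beta)\|Z\|_F^2$. The two supports together cover the support of $Z$. So $\|Z\|_F^2\le2(\theta+\beta)\|Z\|_F^2$, and $Z=0$. \qed

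\section{Shorter Delay for Growing Subspaces}\label{sec:grow}

Algorithm \ref{alg} re-learns the whole subspace after each change. If only a few directions are added, the old ones can be reused. This is the purpose of projection-PCA in \cite{qvlh} and, for random supports, of the method of \cite{modpcp}.

\begin{sigmodel}\label{model2}
Assume Signal Model \ref{model1} with $J\ge1$ and $P_j=[P_{j-1}\ P_{j,\new}]$, where $P_{j,\new}$ has at most $c$ columns. Let $a_{t,\new}:=P_{j,\new}'L_t$ for $t_j\le t<t_{j+1}$. Assume that $\Span(P_0)$ is known.
\end{sigmodel}

In \cite{qvlh}, $\Span(P_0)$ is the span of outlier-free training frames. Here we also allow $P_0=[.]$ and $t_1=1$, in which case no training is needed.

\subsection{The modified algorithm}

Let $\eps:=(1-2\theta-2\beta)/10$ and $N:=\lceil2\alpha/\eps^2\rceil$. Make three changes to Algorithm \ref{alg}.
\begin{enumerate}
\item Initialize with $\hat P_{(0)}\leftarrow\basis(P_0)$ and $\hat t\leftarrow1-\alpha$.
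\item In step 2, check only whether the current $\hat S_t$ is $s$-sparse.
\item In step 3, append $N$ copies of $\|M_\I\|_F\hat P_{(t-1)}$ to $M_\I$ as extra columns. Apply $\mathrm{Decode}$ to this padded matrix, with $\theta+2\eps$ and $\beta+2\eps$ in place of $\theta$ and $\beta$. Let $\hat L_\I$ be the first $\alpha$ columns of the output, and let $\hat P_{(t)}$ be a basis matrix for the whole output.
\end{enumerate}

\subsection{Performance Guarantees}

\begin{theorem}\label{thm2}
Consider the modified algorithm under Signal Model \ref{model2}. Let $\theta+\beta<1/2$, and let $t_{j+1}-t_j\ge2\alpha$ for $j\ge1$. Suppose that the condition for which the algorithm is run, (I) or (II), holds \emph{with $a_{t,\new}$ in place of $a_t$} on every window that begins in some $[t_j,t_j+\alpha-1]$, $j\ge1$. Then the following hold.
\begin{enumerate}
\item The $j$-th alarm occurs at the first time $\hat t_j\ge t_j$ with $a_{t,\new}\ne0$, and $\hat t_j\le t_j+\alpha-1$. There are no other alarms.
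\item At time $\hat t_j+\alpha-1$, the subspace $\Span(P_j)$ and all frames in $[\hat t_j,\hat t_j+\alpha-1]$ are recovered exactly.
\item Every other frame is recovered exactly when it arrives.
\end{enumerate}
\end{theorem}

Nothing is assumed about the coefficients along the old directions. The next corollary is proved in Sec.~\ref{sec:verify}.

\begin{corollary}\label{cor2}
Under Signal Model \ref{model2}, let $\kappa_s(P_{j-1})\le0.3$, $\kappa_s(P_{j,\new})\le0.15$ and $t_{j+1}-t_j\ge2\alpha$ for $j\ge1$. Suppose that, on each $[t_j,t_j+2\alpha-1]$, the $a_{t,\new}$ are independent and, for some $\lambda>0$,
\[
\lambda I\preceq\E[a_{t,\new}a_{t,\new}']\preceq\sqrt2\,\lambda I,\qquad\|a_{t,\new}\|^2\le\gamma\lambda .
\]
If $b\le1/(6\gamma)$ and $\alpha\ge51\gamma\log(c\,t_{\max}/\delta)$, then the conclusions of Theorem \ref{thm2} hold with probability at least $1-\delta$.
\end{corollary}

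\subsection{Discussion}

The denseness and covariance hypotheses of Corollary \ref{cor2} follow from those of \cite[Theorem 4.2]{qvlh}. The bound on $b$ replaces the assumption made there on the algorithm's estimates. Knowledge of the change times and the lower bound on the outliers are no longer needed. When the entries of $a_{t,\new}$ are of order $\sqrt\lambda$, we have $\gamma=O(c)$, and the delay is $O(c\log(c\,t_{\max}/\delta))$. In \cite{qvlh} the delay grows like $\zeta^{-2}$, for an accuracy parameter $\zeta=O(1/(r^2f))$. In \cite{sreprocs} it is of order $r\log n\log(1/\eps)$ for accuracy $\eps$, even though only one direction changes.

\section{Proof of Theorem \ref{thm2}}\label{sec:proof2}

\begin{lem}[Padding]\label{padlem}
Assume the hypotheses of Theorem \ref{thm2}. Let $\I$ be a window that begins in $[t_j,t_j+\alpha-1]$, and let $\hat P$ be a basis matrix for $\Span(P_{j-1})$. Let $\tilde L$ be $L_\I$ followed by $N$ copies of $\|M_\I\|_F\hat P$, and let $\tilde S:=[S_\I\ 0]$. Then $\Span(\tilde L)=\Span(P_j)$. Under (I), $(\tilde L,\tilde S)$ is $(s,\theta+2\eps,\beta+2\eps)$-admissible. Under (II), $(\tilde L',\tilde S')$ is $(m,\theta+2\eps,\beta+2\eps)$-admissible.
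\end{lem}

\begin{proof}[Proof of Theorem \ref{thm2}]
Either condition gives $\kappa_s(P_{j-1})^2\le\kappa_s(P_j)^2<1/2$. Suppose inductively that the subspace estimate spans $\Span(P_{j-1})$ before time $t_j$. As long as $L_t\in\Span(P_{j-1})$, step 1 is exact by Lemma \ref{cslem}, and there is no alarm.

Let $\hat t_j$ be the first time $t\ge t_j$ with $a_{t,\new}\ne0$. It is at most $t_j+\alpha-1$ by the rank assumption in Definition \ref{conds}. At this time $L_t-\hat L_t=\hat S_t-S_t$ is a nonzero vector of $\Span(P_j)$. By Lemma \ref{cslem} it is not $2s$-sparse. So $\hat S_t$ is not $s$-sparse, and the alarm is raised.

The padded matrix in the next update is $\tilde L+\tilde S$, and $\theta+\beta+4\eps<1/2$. By Lemmas \ref{padlem} and \ref{winlem}, the output is $\tilde L$. This happens before time $t_{j+1}$, which completes the induction. Frames after the last update are covered by Lemma \ref{cslem}.
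\end{proof}

\begin{proof}[Proof of Lemma \ref{padlem}]
Since $\kappa_s(P_j)^2<1/2$, we have $\|M_t\|^2\ge\|(L_t)_{T_t^c}\|^2\ge\|L_t\|^2/2$. So $0<\|L_\I\|_F^2\le2\|M_\I\|_F^2$. The new coefficients have full rank, and hence $\Span(\tilde L)=\Span(P_j)$. The sparsity requirements and the requirements on the column space follow at once. It remains to prove \eqref{rowcond} under (I), and the certificate for $\tilde L'$ under (II).

For $z\in\R^n$, write $z'L_t=p_t+h_t$, where $p_t:=z'P_{j,\new}a_{t,\new}$ and $h_t:=z'\hat P\hat P'L_t$. Let $R:=N\|M_\I\|_F^2\|\hat P'z\|^2$. As quadratic forms in $z$,
\[
\|\tilde L'z\|^2=\|L_\I'z\|^2+R,\qquad\sum_{t\in\I}h_t^2\le2R/N\le\eps^2R .
\]
Under (I), fix a row $i$, let $u_t$ be the indicator of $i\in T_t$, put $\tau:=\beta$, and let $\trianglelefteq$ mean $\le$. Under (II), let $u$ have one variable for each column of $\tilde L$, put $\tau:=\theta$, and let $\trianglelefteq$ mean $\le_m$. In both cases the hypothesis gives
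\[
\sum_{t\in\I}u_tp_t^2\trianglelefteq\tau\sum_{t\in\I}p_t^2 .
\]
Under (II) we use here that a certificate stays valid when further variables $u_t$ are added, because $0\le_m u_tq_0$.

Now apply $(y_1\pm y_2)^2\le(1+\eps)y_1^2+(1+1/\eps)y_2^2$ twice, together with Fact \ref{sosfact}:
\begin{align*}
\sum_{t\in\I}u_t(z'L_t)^2
&\trianglelefteq(1+\eps)\tau\sum_{t\in\I}p_t^2+(1+1/\eps)\eps^2R\\
&\trianglelefteq(1+\eps)^2\tau\|L_\I'z\|^2+\big(1+(1+\eps)\tau\big)(1+\eps)\eps R\\
&\trianglelefteq(\tau+2\eps)\|L_\I'z\|^2+1.8\,\eps R .
\end{align*}
The last line uses $\eps\le0.1$ and $\tau\le1/2$. Under (I), this proves \eqref{rowcond} with $\beta+2\eps$.

Under (II) we must also count the appended columns. Each of them satisfies $(z'\tilde L_t)^2\le R/N$. So the sum of $u_t(z'\tilde L_t)^2$ over these columns is $\le_m mR/N$. Since $m/N\le\eps^2/2\le0.2\eps$, the sum over all columns is $\le_m(\theta+2\eps)\|\tilde L'z\|^2$.
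\end{proof}

\section{Model Verification and Sharpness}\label{sec:verify}

\subsection{Model verification for random coefficients}

\begin{lem}\label{bddlem}
Let $w_t\in\R^d$, $t\in\I$, be independent, with $I\preceq\E w_tw_t'\preceq gI$ and $\|w_t\|^2\le\gamma$. Let $|\I|=\alpha$ and $0<\eta\le1/2$. Fix $\mathcal J\subseteq\I$ with $|\mathcal J|\le b\alpha$. Each of the inequalities
\[
\sum_{t\in\I}w_tw_t'\succeq(1-\eta)\alpha I,\qquad\sum_{t\in\mathcal J}w_tw_t'\preceq(gb+\eta/2)\alpha I
\]
fails with probability at most $d\exp(-\eta^2\alpha/(9g\gamma))$.
\end{lem}

\begin{proof}
The matrices $Z_t=\pm(w_tw_t'-\E w_tw_t')$ satisfy $\|Z_t\|\le\gamma$ and $\E Z_t^2\preceq g\gamma I$. Apply Theorem \ref{bern} with $\tau=\eta\alpha/2$ and $\sigma^2=g\gamma\alpha$, and use $8g+4\eta/3\le9g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We may replace $a_t$ by $w_t$ in conditions (I) and (II). There are at most $t_{\max}$ pure windows.

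(a) Use condition (I) with $\theta=s\mu r/n$ and $\beta=b+\eta$. The $P_j$ are certified by Lemma \ref{certlem}. Condition on the supports. Apply Lemma \ref{bddlem} with $g=1$ to each pure window and to the $n$ sets $\mathcal J=\{t\in\I:i\in T_t\}$. The total failure probability is at most $(n+1)r\,t_{\max}\exp(-\eta^2\alpha/(9\gamma))\le\delta$. Since $b+\eta<1/2$, we have $b+\eta/2\le(b+\eta)(1-\eta)$. This gives (I).

(b) Use condition (I) with $\beta=(1/2-\theta)/2$. A window has at most $(e/b)^{b\alpha}$ subsets of size $m$. Apply Theorem \ref{subg} to each pure window and to each such subset, with
\[
\tau^2=b\alpha\log(e/b)+\log(4t_{\max}/\delta).
\]
The total failure probability is at most $\delta$. Put $\xi:=C_0K^2(\sqrt r+\tau)/\sqrt\alpha$. For $b_0$ small enough and $C$ large enough, $\xi<1$ and $(\sqrt b+\xi)^2\le\beta(1-\xi)^2$. Outside the failure event, the sum of $w_tw_t'$ over a pure window is at least $(1-\xi)^2\alpha I$. The sum over any $m$ or fewer of its times is at most $(\sqrt b+\xi)^2\alpha I$. This gives (I) for all choices of the supports at once.

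(c) Use condition (II) with $\beta=0.09$ and $\theta=0.37$. Apply the second part of Lemma \ref{certlem}, with Remark \ref{generic} and failure probability $\delta/t_{\max}$, to each pure window. It gives full rank and a certificate with constant $2b+2\sqrt{2Kb}\le1/64+2/\sqrt{32}<0.37$. This event does not involve the supports.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Use condition (II) with $\beta=0.1125$ and $\theta=1/3$. By \eqref{split}, $\kappa_s(P_j)^2\le0.3^2+0.15^2=\beta$. Apply Lemma \ref{bddlem} to $w_t=a_{t,\new}/\sqrt\lambda$, with $g=\sqrt2$ and $\eta=1/2$. Note that $36\sqrt2<51$. So, with probability at least $1-\delta$, every window in Theorem \ref{thm2} has $\sum_tw_tw_t'\succeq(\alpha/2)I$. The matrix $A$ of new coefficients on such a window then has full row rank, and
\[
\nu(A')=\max_t\,w_t'\Big(\sum_lw_lw_l'\Big)^{-1}w_t\le2\gamma/\alpha .
\]
By Lemma \ref{certlem}, $A'$ is $(m,2\gamma b)$-certified, and $2\gamma b\le1/3$.
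\end{proof}

\subsection{The sharp threshold}\label{sec:sharp}

\begin{theorem}\label{thm3}
Let $s,m\ge1$ be integers and let $\nu_1,\nu_2>0$. Consider pairs $(L,S)$ in which $\nu(L)\le\nu_1$, $\nu(L')\le\nu_2$, and $S$ has at most $s$ nonzero entries per column and at most $m$ per row.
\begin{enumerate}
\item If $s\nu_1+m\nu_2<1/2$, then $\mathrm{SDP}(L+S;s,s\nu_1,m\nu_2)=L$ for every such pair.
\item If $s\nu_1+m\nu_2>1/2$, there are two distinct such pairs, of a suitable size, with the same sum.
\end{enumerate}
\end{theorem}

For example, a rank-$r$ matrix with $\mu$-incoherent singular subspaces is recovered whenever its outlier fractions per column and per row sum to less than $1/(2\mu r)$.

\begin{proof}
Put $\theta:=s\nu_1$ and $\beta:=m\nu_2$. By Lemma \ref{certlem}, $L$ is $(s,\theta)$-certified and $\kappa_m(L')^2\le\beta$. So $(L,S)$ is $(s,\theta,\beta)$-admissible, and part 1 follows from Lemma \ref{winlem}.

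For part 2, take the Kronecker product of a pair with the $s\times m$ all-ones matrix. This divides $\nu(L)$ by $s$ and $\nu(L')$ by $m$, and it multiplies the two sparsity bounds by $s$ and $m$. So it is enough to treat $s=m=1$, $\nu_1=\theta$ and $\nu_2=\beta$.

Choose a power of two $N$ and an integer $0<k<N$ such that
\[
\theta_0:=\frac{k}{2N}<\theta,\qquad\beta_0:=\frac{N-k}{2N}<\beta .
\]
This is possible because $\theta+\beta>1/2$. Repeat each row of an $N\times N$ Hadamard matrix twice and normalize the columns. This gives a $2N\times N$ basis matrix $[U\ V]$, where $U$ has $k$ columns. The rows of $U$ and $V$ have squared norms $\theta_0$ and $\beta_0$. The matrix $UU'+VV'$ is block diagonal, with $2\times2$ blocks whose entries all equal $1/2$.

Let $G_1$ and $G_2$ be basis matrices with $k$ and $N-k$ columns and with squared row norms at most $\min(\theta,\beta)$. They can be built by stacking scaled identity matrices. Define
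\[
L(\eps):=\begin{bmatrix}U\\0\end{bmatrix}\begin{bmatrix}\eps U\\G_1\end{bmatrix}'+\begin{bmatrix}\eps V\\G_2\end{bmatrix}\begin{bmatrix}V\\0\end{bmatrix}' .
\]
Since $U'V=0$, the columns of the two left factors are mutually orthogonal, and each has norm at least one. The same holds for the two right factors. Hence
\[
\nu(L(\eps))\le\max(\theta_0+\eps^2,\theta),\qquad\nu(L(\eps)')\le\max(\beta_0+\eps^2,\beta).
\]
So $L(0)$ and $L(\eps)$ both satisfy the incoherence bounds when $\eps>0$ is small.

The difference $L(\eps)-L(0)$ equals $\eps(UU'+VV')$ in its upper left corner and is zero elsewhere. Let $S^{(1)}$ be its diagonal part and $S^{(2)}$ its off-diagonal part. Each has at most one nonzero entry in every row and every column. Finally, $L(0)+S^{(1)}=L(\eps)-S^{(2)}$.
\end{proof}

Now repeat the columns of these two pairs periodically, with $\alpha$ equal to the period. This gives two different instances of Signal Model \ref{model1}, with $J=0$ and identical observations. On every window both satisfy (I) with $(\theta,\beta)=(s\nu_1,m\nu_2)$, and (II) with these values exchanged. Thus no algorithm can achieve the conclusions of Theorem \ref{thm1} for any $\theta,\beta>0$ with $\theta+\beta>1/2$.

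\section{Conclusions and Future Work}\label{sec:conc}

Recursive robust PCA can be solved exactly and in polynomial time without initialization, slow subspace change or large outliers, up to the sharp threshold $\theta+\beta=1/2$. The main open question is whether the same guarantee can be had at the cost of a few singular value decompositions. A second is to analyze change detection in dense noise. A third concerns delay $O(r)$ with constant outlier fractions when $r\gg\sqrt n$. There is evidence that the denseness of random subspaces cannot be certified efficiently in that range \cite{dhpt}, so a different method may be needed.

\appendices

\section{Proof of Lemma \ref{cslem}}\label{app:cs}

Let $h\in\Span(P)$ be nonzero. Let $T$ index its $s$ entries of largest magnitude, and let $\tau:=\min_{i\in T}|h_i|$. The hypothesis gives $\|h_T\|<\|h_{T^c}\|$. This is impossible if $h$ is $2s$-sparse, and it shows that $\tau>0$. Moreover,
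\[
\tau\|h_T\|_1\le\|h_T\|^2<\|h_{T^c}\|^2\le\tau\|h_{T^c}\|_1 .
\]
So $\|h_{T_0}\|_1<\|h_{T_0^c}\|_1$ for every set $T_0$ of size at most $s$. Taking $T_0$ to be the support of $S$ gives
\[
\|S+h\|_1\ge\|S\|_1-\|h_{T_0}\|_1+\|h_{T_0^c}\|_1>\|S\|_1 .
\]
Every feasible point other than $S$ has the form $S+h$. \qed

\section{Proof of Lemma \ref{certlem}}\label{app:cert}

For part 1, the form $\nu(B)\|Bx\|^2-(Bx)_i^2$ is p.s.d. for each $i$. By Fact \ref{sosfact},
\[
\sum_iu_i(Bx)_i^2\le_s\nu(B)\sum_iu_i\|Bx\|^2\le_s s\nu(B)\|Bx\|^2 .
\]

For part 2, regard $\Xi_i:=w_iw_i'-I$ as a vector $\xi_i$ in the space of symmetric matrices with the Frobenius inner product. This space has dimension at most $d^2$. The variance condition says that $\E\xi_i\xi_i'\preceq KI$. If $\|w_i\|^2\le\gamma$, then $\|\xi_i\|^2=(\|w_i\|^2-1)^2+d-1\le\gamma^2$, because $d\le\gamma$.

We apply Theorem \ref{bern} twice. First, let $Y_i$ equal $\xi_i\xi_i'$ if $\|w_i\|^2\le\gamma$, and zero otherwise. Then $0\preceq Y_i\preceq\gamma^2I$, $\E Y_i\preceq KI$ and $\E Y_i^2\preceq K\gamma^2I$. Taking $Z_i=Y_i-\E Y_i$ and $\tau=KN$ gives
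\[
\mathbf P\Big(\lambda_{\max}\Big(\sum_iY_i\Big)\ge2KN\Big)\le d^2\exp\Big(\frac{-3KN}{8\gamma^2}\Big).
\]
Second, $\lambda_{\max}(-\Xi_i)\le1$ and $\|\E\Xi_i^2\|\le\E\|\xi_i\|^2\le Kd^2\le K\gamma^2$. Taking $Z_i=-\Xi_i$ and $\tau=N/2$ gives
\[
\mathbf P\big(\lambda_{\min}(B'B)\le N/2\big)\le d\exp\Big(\frac{-N}{10K\gamma^2}\Big).
\]
Each of these two bounds is at most $\delta/2$. Put $H(u):=\sum_iu_i\Xi_i$. With the stated probability, we therefore have
\begin{equation}\label{good}
B'B\succeq(N/2)I\qquad\text{and}\qquad\|H(u)\|_F^2\le2KN\|u\|^2\quad\text{for all }u\in\R^N .
\end{equation}

Assume \eqref{good}. Then
\[
\|H(u)x\|^2\le_s\|H(u)\|_F^2\|x\|^2\le_s2KN\|u\|^2\|x\|^2\le_s2KNs\|x\|^2 .
\]
The first step is Lagrange's identity $\|h\|^2\|x\|^2-(h'x)^2=\sum_{k<l}(h_kx_l-h_lx_k)^2$, applied to each row $h'$ of $H(u)$. The second holds because $2KN\|u\|^2-\|H(u)\|_F^2$ is a sum of squares of linear forms in $u$. The third uses $s-\|u\|^2=(s-\sum_iu_i)-\sum_i(u_i^2-u_i)$.

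Let $\rho:=\sqrt{2KNs}$. Expanding $0\le_s\|\rho x-H(u)x\|^2$ and using the last display gives $x'H(u)x\le_s\rho\|x\|^2$. Therefore
\[
\sum_iu_i(w_i'x)^2=\sum_iu_i\|x\|^2+x'H(u)x\le_s(s+\rho)\|x\|^2\le_s\frac{2(s+\rho)}{N}\|Bx\|^2 ,
\]
and $2(s+\rho)/N=\theta$. \qed

\end{document}
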